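\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{step}{Step}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ve}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Quantization of algebraic curves]{Holomorphic membranes in matrix theory and the quantization of algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study holomorphic membranes in matrix theory, that is, commuting operators $Z_1,\dots,Z_n$ with $\sum[Z_i^\dagger,Z_i]=\hbar$. We show that every reduced affine algebraic curve, of any genus and with arbitrary singularities, carries such a solution for every $\hbar>0$. This solves a problem of Arnlind, Hoppe and Kontsevich which goes back to Cornalba and Taylor. For an irreducible curve the solution is unique among those with Gaussian behaviour at infinity. It is obtained as a limit of global minimizers, and it generalizes the positive solution of a discrete Painlev\'e equation, which corresponds to the parabola.
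\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical motivation}

In matrix theory \cite{BFSS} the coordinates of a membrane are Hermitian operators $X_j$, and a membrane at rest satisfies
\begin{equation}\label{qms}
\sum_j[X_j,[X_j,X_k]]=0\qquad\text{for all }k.
\end{equation}
With Poisson brackets in place of commutators this is the minimal surface equation, so the solutions of \eqref{qms} are called quantum minimal surfaces \cite{AHK}. A large class of minimal surfaces in $\R^{2n}=\C^n$ is formed by the complex curves. Their counterpart is the following system for $Z_j=X_j+\sqrt{-1}\,X_{n+j}$:
\begin{equation}\label{hym}
[Z_i,Z_j]=0,\qquad \sum_{i=1}^n[Z_i^\dagger,Z_i]=\hbar,
\end{equation}
where $\hbar>0$. It implies \eqref{qms} by the Jacobi identity.

Cornalba and Taylor \cite{CT} proposed that each holomorphic curve gives a solution of \eqref{hym}. One lets $Z_i$ act on the functions on the curve as multiplication by the coordinate $z_i$. The first relation is then automatic, and the second one is a nonlinear equation for the inner product. They treated this equation perturbatively in $\hbar$ by means of the Bergman projection. Arnlind, Hoppe and Kontsevich \cite{AHK} formulated the exact problem. Given a finitely generated module $M$ over $\C[z_1,\dots,z_n]$, is $M$ dense in a pre-Hilbert space on which the $Z_i$ and their adjoints act and satisfy \eqref{hym}? They predicted a positive answer for the coordinate rings of algebraic curves. Bhattacharya and Kontsevich \cite{BK} recorded Nekrasov's conjecture that for framed torsion-free sheaves on $\C^n$ the equation has a unique solution with suitable behaviour at infinity, and suggested that it extends to sheaves supported on curves.

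The exact solutions on curves that we are aware of all rely on a circle symmetry, which turns \eqref{hym} into a scalar recurrence. The line gives the Fock space, and the hyperbola $z_1z_2=c$ is also explicit \cite{AHK}. The parabola $z_2=z_1^2$ is already delicate. There the ratios $v_j=\|z_1^{j+1}\|^2/\|z_1^j\|^2$ must form a positive solution of the discrete Painlev\'e I equation
\begin{equation}\label{dp}
v_j(v_{j+1}+v_{j-1}+1)=\hbar(j+1),\qquad v_{-1}=0.
\end{equation}
Such a solution was found in \cite{AHK} by shooting. Clarkson, Dzhamay, Hone and Mitchell \cite{CDHM} proved that it is unique and expressed it through Bessel functions. Felder and Hoppe \cite{FH} related the curves $z_2=z_1^{d}$ to orthogonal polynomials with complex densities. For a curve without symmetry, for instance one of positive genus, there is no such recurrence to work with.

We follow instead the idea by which Clerc, D\'avila, Kowalczyk, Smyrnelis and Vidal-Henriquez \cite{CDKSV} generalized the Hastings--McLeod solution \cite{HM} of the second Painlev\'e equation. That solution has infinite energy, but it is minimal with respect to localized perturbations. In \cite{CDKSV} it is constructed as a limit of global minimizers of confined problems, and minimizers are controlled by comparing them with truncations such as $|v|$ and $\min(v,l)$. Neither integrability nor shooting enters the construction. We will see that the solutions of \eqref{hym} are minimal in the same sense, and that the method survives when the unknown is an operator and truncation is understood in the sense of the spectral theorem.

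Several classical ideas are used along the way. Our energy is a Kempf--Ness functional, as in King's work on quivers \cite{King}. The passage from an unbounded sequence of metrics to an invariant subspace is modelled on Uhlenbeck and Yau \cite{UY} and Simpson \cite{Simpson}, and the iteration over levels is that of De Giorgi \cite{DG}. The main difficulty is that a curve has quadratic area growth, so it has no positive Green function. A uniform bound for the minimizers can be expected only if the error of the initial guess has trace exactly zero, and we have to tune the behaviour at infinity to achieve this.

\subsection{Statements of the main results}

Throughout the paper we assume that
\begin{equation}\label{hyp}
\left\{
\begin{aligned}
&\text{$\Gamma\subset\C^n$ is a reduced algebraic curve with irreducible components $\Gamma_1,\dots,\Gamma_r$,}\\
&\text{$M$ is an ideal of finite codimension in the coordinate ring $\C[\Gamma]$.}
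\end{aligned}
\right.
\end{equation}
The main example is $M=\C[\Gamma]$. Every finitely generated torsion-free module which has rank one on each component is isomorphic to such an ideal. We write $Z_i$ for multiplication by $z_i$.

For an inner product $h$ on $M$ and $f\in M$ let
\begin{equation}\label{mu}
\mu_h(f)=\inf_{g_1,\dots,g_n\in M}\ \sum_i\Big(h(z_if,z_if)+h(g_i,g_i)-2\re h(z_ig_i,f)\Big).
\end{equation}
This is finite exactly when $f$ belongs to the domains of the adjoints $Z_i^\dagger$ in the completion of $M$, and then $\mu_h(f)=\sum_i(\|Z_if\|_h^2-\|Z_i^\dagger f\|_h^2)$. We call $h$ a \emph{solution} if $\mu_h(f)=\hbar\,h(f,f)$ for all $f\in M$.

To describe the behaviour at infinity we set, for $\gamma\in\R^r$,
\[
\|f\|_\gamma^2=\sum_{\alpha=1}^r\int_{\Gamma_\alpha}|f|^2(1+|z|^2)^{-\gamma_\alpha}e^{-|z|^2/\hbar}\,\dd A,
\]
where $\dd A$ is the area measure. We call $h$ \emph{Gaussian} if its norm is equivalent to $\|\cdot\|_\gamma$ for some $\gamma$. Let $M_\infty$ be the completion of $M$ with respect to the family of all these norms.

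\begin{theorem}[Existence]\label{th1}
For every $\hbar>0$ there is a Gaussian solution $h$ on $M$ with the following properties.
\begin{itemize}
\item[(i)] The operators $Z_i$ and $Z_i^\dagger$ map $M_\infty$ into itself, and \eqref{hym} holds on $M_\infty$.
\item[(ii)] There is a unitary map from the completion of $(M,h)$ onto the closure of $M$ in a weighted Bergman space, which takes each $Z_i$ to multiplication by $z_i$ plus a Hilbert--Schmidt operator.
\end{itemize}
\end{theorem}

The Bergman space in (ii) is defined in Step \ref{s1} below. Thus the exact solution is a Hilbert--Schmidt correction of a Toeplitz quantization of the curve.

\begin{theorem}[Uniqueness]\label{th2}
If $\Gamma$ is irreducible, any two Gaussian solutions on $M$ with the same $\hbar$ are proportional. In particular the exponent $\gamma$ is unique.
\end{theorem}

For the parabola, uniqueness forces $h$ to be invariant under the circle action, and we recover the positive solution of \eqref{dp}. Irreducibility is needed in Theorem \ref{th2}. Indeed, on the curve $z_1z_2=0$ with $\hbar=1$, the orthogonal monomials with $\|z_i^j\|^2=p_i(p_i+1)\cdots(p_i+j-1)$ give a Gaussian solution whenever $p_1,p_2>0$ and $p_1+p_2=1$.

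Taking $M=\C[\Gamma]$ in Theorem \ref{th1} we obtain:

\begin{corollary}
For every reduced algebraic curve $\Gamma\subset\C^n$ and every $\hbar>0$ there is a quantum minimal surface satisfying \eqref{hym} such that, for a polynomial $q$, one has $q(Z_1,\dots,Z_n)=0$ if and only if $q$ vanishes on $\Gamma$.
\end{corollary}

We do not compute $\gamma$, and we treat neither the limit $\hbar\to0$ nor non-reduced curves. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{sec2} and \ref{sec3}. The facts about Bergman spaces on which the proofs rest are established, independently of those sections, in Section \ref{sec4}.

\section{Proof of Theorem \ref{th1}}\label{sec2}

After dilating the curve we may assume from now on that $\hbar=1$. For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace norm and the Hilbert--Schmidt norm.

\begin{step}\label{s1}(The reference metric)
\end{step}

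Let $\Sigma=\bigsqcup\Sigma_\alpha$ be the normalization of $\Gamma$. It is obtained from a compact Riemann surface by removing finitely many points, the ends. The map $z\colon\Sigma\to\C^n$ is proper, and injective outside a finite set. In a local coordinate $t$ at an end, $z=t^{-e}(p+O(t))$ with $e\geq1$ and $p\in\C^n\setminus\{0\}$. Let $1/\sigma$ be the largest of the integers $e$, and put
\[
\rho=1+|z|^2,\qquad \omega=\rho^{-(1+\sigma)/2}.
\]
Fix a linear form $\ell$ with $\ell(p)\neq0$ at every end. Then $|\ell|\asymp|z|$ and $|\dd\ell|\asymp|\dd z|$ outside a compact subset of $\Sigma$.

Let $\Omega$ be the space of holomorphic $1$-forms on $\Sigma$ which are meromorphic at the ends. We identify $M$ with $M\,\dd\ell$, a $\C[z]$-submodule of $\Omega$ of finite codimension $k$. For $I\subset\{1,\dots,r\}$ let $\Omega_I$ consist of the forms supported on $\Sigma_I=\bigsqcup_{\alpha\in I}\Sigma_\alpha$. If $M$ is the direct sum of $M\cap\Omega_I$ and $M\cap\Omega_{I^c}$, the two summands can be treated separately. So we assume that
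\begin{equation}\label{indec}
M\neq(M\cap\Omega_I)\oplus(M\cap\Omega_{I^c})\quad\text{whenever $I$ and $I^c$ are nonempty.}
\end{equation}

Consider the weight $\phi=|z|^2+\psi$, where
\begin{equation}\label{psi}
\psi=\gamma_\alpha\log(\beta_\alpha+|z|^2)\ \text{ on }\Sigma_\alpha,\qquad \beta_\alpha\geq\max(4,\gamma_\alpha^2).
\end{equation}
For a $(1,0)$-form $f=\hat f\,\dd\zeta$ we write $|f|^2$ for the measure $|\hat f|^2\dd^2\zeta$. Let $L^2$ be the Hilbert space of $(1,0)$-forms with $\|f\|^2=\int|f|^2e^{-\phi}<\infty$, and let $L^2_s=\rho^{-s/2}L^2$. On $M$ the norm of $L^2_s$ is equivalent to $\|\cdot\|_{\gamma-s}$. Indeed, the two weights are comparable outside a compact set, and the maximum principle takes care of the rest. Let $H$ be the closure of $M$ in $L^2$, and let $P$ and $P^\perp$ be the orthogonal projections onto $H$ and onto its complement. By Lemma \ref{l4}:
\begin{itemize}
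\item[(P1)] $P$ is bounded on every $L^2_s$, $s\in\R$, and $M$ is dense in $H^s:=PL^2_s$. The inclusion $H^1\subset H$ is compact, and $P^\perp\bar z_iP$ is bounded on $L^2$.
\end{itemize}
In particular $M_\infty=\bigcap_sH^s$, and the operators $Z_i$ and $Z_i^*:=P\bar z_i$ map $H^s$ to $H^{s-1}$. The error of the reference metric is the bounded self-adjoint operator $R$ on $H$ defined by
\begin{equation}\label{R}
\sum_i\big(\|Z_if\|^2-\|Z_i^*f\|^2\big)=\sum_i\|P^\perp\bar z_if\|^2=\|f\|^2+\ip{Rf}{f},\qquad f\in H^1.
\end{equation}
We denote by $1$ the identity of $H$, and extend operators on $H$ by zero to $L^2$.

Let $\cA$ be the algebra of bounded operators $X$ on $H$ such that $X$ and $X^*$ preserve $H^1$, and $[Z_i,X]$, $[Z_i,X^*]$ extend to Hilbert--Schmidt operators. For $X\in\cA$ put
\[
\cD(X)=\sum_i\|[Z_i,X]\|_2^2.
\]
Lemmas \ref{l4}, \ref{l6} and \ref{l7} show that $\gamma_\alpha$ and $\beta_\alpha$ can be chosen so that the following hold.
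\begin{itemize}
\item[(P2)] $V:=P\omega^2P$ is of trace class, $-CV\leq R\leq CV$, and $\tr R=0$.
\item[(P3)] $\|\omega T\rho^{\sigma/4}\|_2^2\leq C\big(\cD(T)+\|\omega T\|_2^2\big)$ for every self-adjoint $T\in\cA$.
\item[(P4)] If $\Pi\in\cA$ is an orthogonal projection, $\Pi\neq0,1$, and $\Pi Z_i(1-\Pi)=0$ for all $i$, then
\[
\sum_i\|(1-\Pi)Z_i\Pi\|_2^2>\tr(R\Pi).
\]
\end{itemize}
We fix such a choice. We will also use the following consequence of (P1).

\begin{lemma}\label{compact}
Let $X_j\in\cA$ be self-adjoint, with $\|X_j\|+\cD(X_j)$ bounded. Along a subsequence $X_j$ converges strongly to some $X\in\cA$, $X_jf\rightharpoonup Xf$ in $H^1$ for $f\in H^1$, and $[Z_i,X_j]\rightharpoonup[Z_i,X]$ in the Hilbert--Schmidt class.
\end{lemma}

\begin{proof}
Since $Z_iX_j=X_jZ_i+[Z_i,X_j]$, the $X_j$ are uniformly bounded on $H^1$. The compactness of $H^1\subset H$ and a diagonal argument give the first two convergences. They identify the weak limit of the bounded sequence $[Z_i,X_j]$.
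\end{proof}

\begin{step}(The energy and the confined minimizers)
\end{step}

Let $F\subset M$ be a finite dimensional subspace, and let $u$ be a self-adjoint operator on $H$ with range in $F$. Choose an orthonormal basis $(e_a)$ of $H$ with $e_a\in M$ and $ue_a=u_ae_a$, and set $c_{ab}=\sum_i|\ip{Z_ie_a}{e_b}|^2$. The energy of the metric $\ip{e^u\cdot}{\cdot}$ is
\[
E(u)=\sum_{a,b}c_{ab}\big(e^{u_b-u_a}-1\big)+\tr u.
\]
The sum converges, because only finitely many $u_a$ are nonzero and the rows and columns of $(c_{ab})$ are summable. If $S=e^u$ and $\pi$ is the orthogonal projection onto $F$, then
\begin{equation}\label{E1}
E(u)=\sum_i\tr\big(S^{-1}\pi Z_i^*SZ_i\pi\big)+\sum_i\tr\big(S\pi Z_i(1-\pi)Z_i^*\pi\big)+\log\det(S|_F)+C_F,
\end{equation}
with $C_F$ independent of $u$. So $E$ is smooth and does not depend on the basis. By \eqref{R} we have $\sum_b(c_{ab}-c_{ba})=1+\ip{Re_a}{e_a}$, which gives
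\begin{equation}\label{E2}
E(u)=\sum_{a,b}c_{ab}W(u_b-u_a)-\tr(Ru),\qquad W(x)=e^x-1-x\geq0.
\end{equation}
If the energy is computed relative to a solution, then $R=0$ and $E\geq0$. In this sense the solutions are minimal.

For $\Lambda>0$, a global minimizer of $E$ over the compact set of all $u$ with range in $F$ and $\|u\|\leq\Lambda$ will be called a \emph{confined minimizer}. In Steps \ref{s3}--\ref{s5} all constants are independent of $F$ and $\Lambda$.

\begin{step}\label{s3}(Comparison with truncations)
\end{step}

Let $u$ be a confined minimizer. For $t\in\R$ let $\Pi_t$ be its spectral projection on $(t,\infty)$, and put
\[
\nu(t)=\tr(V\Pi_t),\qquad\tilde\nu(t)=\tr\big(V(1-\Pi_t)\big),
\]
\[
J(t)=\sum_{u_a>t\geq u_b}\Big(c_{ab}\big(1-e^{u_b-u_a}\big)+c_{ba}\big(e^{u_a-u_b}-1\big)\Big).
\]
All terms in $J(t)$ are nonnegative.

\begin{lemma}\label{flux}
For every $t\in\R$,
\begin{equation}\label{J}
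J(t)\leq\tr(R\Pi_t)\leq C\min\big(\nu(t),\tilde\nu(t)\big).
\end{equation}
Moreover, for $0<\delta\leq1$ the truncation $T=\min\big((u-t)_+/\delta,1\big)$ belongs to $\cA$, and
\begin{equation}\label{DT}
\cD(T)\leq\frac{2}{\delta^2}\int_t^{t+\delta}J(s)\,\dd s.
\end{equation}
\end{lemma}

\begin{proof}
We compare $u$ with $u-\ve\Pi_t$ if $t\geq0$, and with $u+\ve(1-\Pi_t)$ if $t<0$. For small $\ve>0$ these operators have range in $F$ and norm at most $\|u\|$. Since $\tr R=0$, we have $\tr(R\Pi_t)=-\tr(R(1-\Pi_t))$. So in both cases the derivative of \eqref{E2} at $\ve=0$ equals $\tr(R\Pi_t)-J(t)$. It is nonnegative, and \eqref{J} follows from (P2).

The operator $T$ is a multiple of $1$ plus a self-adjoint operator with range in $F$. Hence $T\in\cA$ and $\cD(T)=\sum c_{ab}(T_a-T_b)^2$, where $Te_a=T_ae_a$. A pair with $u_a>u_b$ appears in $J(s)$ for $s$ in a subinterval of $[t,t+\delta]$ of length $\delta(T_a-T_b)$. Since $1-e^{-x}\geq\frac12\min(1,x)$ for $x\geq0$, its contribution to $J(s)$ is at least $\frac12(c_{ab}+c_{ba})\,\delta(T_a-T_b)$. This gives \eqref{DT}.
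\end{proof}

\begin{step}(Levels of small mass)
\end{step}

\begin{lemma}\label{small}
There is $\ve_0>0$ such that $\nu(t)\leq\ve_0$ implies $\Pi_{t+1}=0$, and $\tilde\nu(t)\leq\ve_0$ implies $\Pi_{t-1}=1$.
\end{lemma}

\begin{proof}
Suppose that $0<\nu(t)\leq1$, and let $T$ be as in Lemma \ref{flux}. Then $\|\omega T\|_2^2\leq\nu(t)$ and $\cD(T)\leq C\nu(t)/\delta$. By (P3),
\[
\|\omega T\rho^{\sigma/4}\|_2^2\leq C\nu(t)/\delta.
\]
Let $\chi$ be the characteristic function of $\{\rho\leq L\}$ and $\chi'$ that of its complement. As $\chi\leq L\omega$, we have $\|\chi\Pi_{t+\delta}\|\leq L\nu(t)^{1/2}$. Since $\Pi_{t+\delta}=T\Pi_{t+\delta}$,
\begin{align*}
\nu(t+\delta)^{1/2}=\|\omega T\Pi_{t+\delta}\|_2&\leq\|\omega T\|_2\,\|\chi\Pi_{t+\delta}\|+\|\omega T\chi'\|_2\\
&\leq L\nu(t)+CL^{-\sigma/4}\big(\nu(t)/\delta\big)^{1/2}.
\end{align*}
Choosing $L=\nu(t)^{-1/4}$ we obtain
\[
\nu(t+\delta)\leq C\delta^{-1}\nu(t)^{1+\vartheta},\qquad\vartheta=\sigma/8,
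\]
which is also true when $\nu(t)=0$. Thus $y_j=\nu(t+1-2^{-j})$ satisfies $y_{j+1}\leq C2^jy_j^{1+\vartheta}$. If $Cy_0^\vartheta\leq2^{-1/\vartheta}$, induction gives $y_j\leq2^{-j/\vartheta}y_0$. Hence $\nu(t+1)=0$, and $\Pi_{t+1}=0$ because $V$ is injective on $H$.

The same argument with $1-T$ and $1-\Pi_t$ in place of $T$ and $\Pi_{t+\delta}$ gives $\tilde\nu(t)\leq C\delta^{-1}\tilde\nu(t+\delta)^{1+\vartheta}$ when $\tilde\nu(t+\delta)\leq1$. The second statement follows.
\end{proof}

\begin{step}\label{s5}(Uniform bounds)
\end{step}

\begin{lemma}\label{bound}
There is $\Lambda_0$ such that every confined minimizer satisfies $\|u\|\leq\Lambda_0$.
\end{lemma}

\begin{proof}
Suppose that $u^j$ are confined minimizers with $\|u^j\|\to\infty$. Since $0$ is an eigenvalue of $u^j$, the diameter of its spectrum tends to infinity. By Lemma \ref{small}, there are intervals of length tending to infinity on which both $\nu$ and $\tilde\nu$ exceed $\ve_0$. Here and below these functions and the spectral projections refer to $u^j$. As $\nu$ is monotone and bounded by $\tr V$, we can find subintervals $[t_j-L_j,t_j+L_j]$ with
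\[
L_j\to\infty,\qquad\nu(t_j-L_j)-\nu(t_j+L_j)\to0.
\]
Put $\Pi_j^\pm=\Pi_{t_j\pm L_j}$. Since $V^{1/2}$ has dense range in $H$, the projections $\Pi_j^--\Pi_j^+$ tend strongly to $0$.

Let $T_j=\min((u^j-t_j)_+,1)$. By Lemmas \ref{flux} and \ref{compact} we may assume that $T_j$ converges strongly to some $\Pi\in\cA$. Both $T_j$ and $\Pi_{t_j}$ lie between $\Pi_j^+$ and $\Pi_j^-$, so $\Pi_j^\pm$ and $\Pi_{t_j}$ converge strongly to $\Pi$ as well. Thus $\Pi$ is an orthogonal projection. It differs from $0$ and $1$, because $\tr(V\Pi)\geq\ve_0$ and $\tr(V(1-\Pi))\geq\ve_0$.

In $J(t_j)$ we keep only the pairs with $u_a>t_j+L_j$ and $u_b\leq t_j-L_j$. Then \eqref{J} gives
\begin{multline*}
(1-e^{-2L_j})\sum_i\big\|(1-\Pi_j^-)[Z_i,T_j]\Pi_j^+\big\|_2^2\\
+(e^{2L_j}-1)\sum_i\big\|\Pi_j^+[Z_i,T_j](1-\Pi_j^-)\big\|_2^2\leq\tr(R\Pi_{t_j}).
\end{multline*}
The operators on the left converge weakly to $(1-\Pi)Z_i\Pi$ and to $-\Pi Z_i(1-\Pi)$, and the right hand side converges to $\tr(R\Pi)$. Therefore $\Pi Z_i(1-\Pi)=0$ and $\sum_i\|(1-\Pi)Z_i\Pi\|_2^2\leq\tr(R\Pi)$. This contradicts (P4).
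\end{proof}

\begin{step}(Passage to the limit and proof of (ii))
\end{step}

Let $F_1\subset F_2\subset\cdots$ be finite dimensional subspaces with union $M$. Let $u^j$ be a confined minimizer for $F_j$ and $\Lambda=\Lambda_0+1$, and put $S_j=e^{u^j}$. By Lemma \ref{bound} the constraint is not attained. Differentiating \eqref{E1} with respect to $S|_{F_j}$ we get
\[
\sum_i\Big(\ip{S_jZ_if}{Z_ig}-\ip{S_j^{-1}Z_i^*S_jf}{Z_i^*S_jg}\Big)=\ip{S_jf}{g},\qquad f,g\in F_j.
\]
The substitution $g=S_j^{-1}v$ turns this into
\begin{equation}\label{weak}
\sum_i\Big(\ip{S_jZ_if}{Z_iS_j^{-1}v}-\ip{Z_i^*S_jf}{S_j^{-1}Z_i^*v}\Big)=\ip{f}{v},\qquad f,v\in F_j.
\end{equation}

From $E(u^j)\leq E(0)=0$ and \eqref{E2} we have $\sum c_{ab}W(u_b-u_a)\leq\Lambda_0\|R\|_1$. Since $W(x)\geq cx^2$ for $|x|\leq2\Lambda_0$, the quantities $\cD(S_j^{\pm1})$ and $\cD(S_j^{\pm1/2})$ are bounded. By Lemma \ref{compact}, along a subsequence these four operators converge to the corresponding powers of a positive invertible operator $S$, and those powers belong to $\cA$.

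In each scalar product on the left of \eqref{weak}, one factor converges strongly and the other weakly. So \eqref{weak} holds with $S$ in place of $S_j$ for all $f,v\in M$, and by density for all $f,v\in H^1$. In other words,
\begin{equation}\label{eqS}
\sum_i[S^{-1}Z_i^*S,Z_i]=1,\qquad\text{that is,}\qquad\sum_i\big[S^{-1}[Z_i^*,S],Z_i\big]=-R,
\end{equation}
as operators from $H^1$ to its dual $H^{-1}$.

We set $h(f,g)=\ip{Sf}{g}$. This inner product is Gaussian, and $Z_i^\dagger=S^{-1}Z_i^*S$ on $H^1$. Taking $v=Sf$ in the limit of \eqref{weak} shows that $h$ is a solution. The map $S^{1/2}\colon(H,h)\to H$ is unitary and takes $Z_i$ to $Z_i-[Z_i,S^{1/2}]S^{-1/2}$, which proves (ii).

\begin{step}(Proof of (i))
\end{step}

In view of \eqref{eqS}, it suffices to show that $S$ and $G=S^{-1}$ preserve every $H^s$. By (P1) the spaces $H^s$ form a complex interpolation scale. The operator $P^\perp\bar z_iP$ is bounded on $L^2$, and from $L^2_s$ to $L^2_{s-1}$ for all $s$. By interpolation, it and its adjoint map $L^2_s$ to $L^2_{s-1/2}$ for all $s$. Hence $R$ maps $H^s$ to $H^{s-1}$. Moreover, with $\cN=\sum Z_iZ_i^*$ we have $|z|^2f=\cN f+\sum z_iP^\perp\bar z_if$. Using this repeatedly, with a gain of $1/2$ each time, we see that
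\begin{equation}\label{ell}
f\in H,\quad\cN f\in H^{s-2}\quad\Longrightarrow\quad f\in H^s.
\end{equation}

Since $G[Z_i^*,S]=-[Z_i^*,G]S$, equation \eqref{eqS} and the Leibniz rule give
\begin{equation}\label{second}
\begin{aligned}
\sum_i\big[[Z_i^*,S],Z_i\big]&=\sum_i[S,Z_i]\,G\,[Z_i^*,S]-SR,\\
\sum_i\big[[Z_i^*,G],Z_i\big]&=\sum_i[Z_i^*,G]\,S\,[G,Z_i]+RG.
\end{aligned}
\end{equation}
For $X=S$ and $X=G$ we also have, again as operators from $H^1$ to $H^{-1}$,
\begin{equation}\label{NX}
\cN X=X\cN+\sum_i\Big([Z_i^*,X]Z_i+[Z_i,X]Z_i^*-\big[[Z_i^*,X],Z_i\big]\Big).
\end{equation}

Suppose that $S$ and $G$ are bounded on $H^m$ for some real $m\geq1$, and hence on $H^s$ for $|s|\leq m$. This is true for $m=1$. The commutators $[Z_i,X]$ and $[Z_i^*,X]$ map $H^m$ to $H^{m-1}$ and are bounded on $H$. By interpolation they map $H^{m-1}$ to $H^{(m-1)^2/m}=H^{m'-2}$, where $m'=m+1/m$. It follows from \eqref{second} and \eqref{NX} that $\cN Xf\in H^{m'-2}$ for $f\in H^{m'}$. By \eqref{ell} and the closed graph theorem, $S$ and $G$ are bounded on $H^{m'}$. The iterates of $m\mapsto m+1/m$ tend to infinity, so the proof is complete. \qed

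\section{Proof of Theorem \ref{th2}}\label{sec3}

\setcounter{step}{0}

Let $h_1$ and $h'$ be Gaussian solutions with exponents $\gamma\leq\gamma'$. We use the reference metric \eqref{psi} with exponent $\gamma$ and any admissible $\beta$. Its error $R$ is of trace class by Lemma \ref{l4}, and the value of $\tr R$ plays no role in this section.

Call $h$ a subsolution if $\mu_h(f)\geq h(f,f)$ on $M$. By \eqref{mu}, $\mu_h$ is superadditive in $h$. Hence $h_2=h_1+h'$ is a subsolution. Both $h_1$ and $h_2$ are equivalent to the reference metric, and it suffices to prove that they are proportional.

\begin{step}(Subsolutions have finite energy)
\end{step}

\begin{lemma}\label{finite}
Let $S$ be bounded, positive and invertible on $H$, and let $h=\ip{S\cdot}{\cdot}$ be a subsolution. Then $S^{\pm1}\in\cA$, and there is a trace class operator $\Theta\geq0$ such that
\begin{equation}\label{subeq}
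\sum_i\big[S^{-1}[Z_i^*,S],Z_i\big]=S^{-1}\Theta-R.
\end{equation}
If $h$ is a solution, then $\Theta=0$.
\end{lemma}

\begin{proof}
Let $f\in M$. Since $\mu_h(f)\geq0$, we have $|\ip{Z_ig}{Sf}|\leq C\|g\|\,\|f\|_{H^1}$ for $g\in M$, and hence for $g\in H^1$. For compactly supported $v\in L^2$ this gives
\[
|\ip{z_iv}{Sf}|\leq|\ip{Z_iPv}{Sf}|+|\ip{Pz_iP^\perp v}{Sf}|\leq C\|v\|\,\|f\|_{H^1}.
\]
So $S$ is bounded on $H^1$, and the forms
\begin{align*}
\Theta_S(f)&=\sum_i\Big(\ip{SZ_if}{Z_if}-\ip{S^{-1}Z_i^*Sf}{Z_i^*Sf}\Big)-\ip{Sf}{f},\\
Y_S(f)&=\sum_i\big\|S^{-1/2}[Z_i^*,S]f\big\|^2
\end{align*}
are continuous on $H^1$. Both are nonnegative, since $\Theta_S(f)=\mu_h(f)-h(f,f)$ on $M$.

For bounded self-adjoint $X$ and $f\in H^2$ put
\[
(\cL X)(f)=\sum_i\Big(\ip{XZ_if}{Z_if}+\ip{XZ_i^*f}{Z_i^*f}-\re\ip{Xf}{(Z_i^*Z_i+Z_iZ_i^*)f}\Big).
\]
Expanding $Y_S$ and using \eqref{R}, we find that every bounded positive invertible $S$ which preserves $H^1$ satisfies
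\begin{equation}\label{LS}
(\cL S)(f)=Y_S(f)+\Theta_S(f)-\re\ip{Sf}{Rf}.
\end{equation}

We first apply \eqref{LS} to $1+\Xi_L$, where $\Xi_L=P\eta_LP$ and $\eta_L$ is the cutoff function of Section \ref{sec4}. This operator defines the metric with weight $\psi_L=\psi-\log(1+\eta_L)$, and $\Theta_{1+\Xi_L}$ is the error \eqref{R} of that metric. For large $L$ we have $|\Delta\psi_L|\leq\frac12$, and $\Delta\psi_L-\Delta\psi$ is $O(L^{-2})$ and supported in $\{|z|\leq2L\}$. By Lemma \ref{l1} (i), (iii) and Lemma \ref{l3}, the trace norm of $\Theta_{1+\Xi_L}$ is bounded uniformly in $L$. The same is true of $Y_{1+\Xi_L}$ by Lemma \ref{l5} (i). Since $\cL1=0$, we obtain $\|\cL\Xi_L\|_1\leq C$.

Now let $(e_j)$ be an orthonormal basis of $L^2$, and put $f_j=P\eta_L^{1/2}e_j$. Then $\Xi_L=\sum_j\ip{\cdot}{f_j}f_j$, and $\sum\|f_j\|_{H^2}^2<\infty$ by Lemma \ref{l5} (i). The definition of $\cL$ therefore gives $\sum_j(\cL S)(f_j)=\tr(S\,\cL\Xi_L)$. Applying \eqref{LS} to the given $S$, we conclude that
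\[
\sum_j(Y_S+\Theta_S)\big(P\eta_L^{1/2}e_j\big)\leq C,
\]
with $C$ independent of $L$ and of the basis. If $e\in H^1$, then $P\eta_L^{1/2}e\to e$ in $H^1$ as $L\to\infty$. So the sum of $Y_S+\Theta_S$ over any finite orthonormal family in $H^1$ is at most $C$. Thus both forms are given by trace class operators, and in particular $S\in\cA$.

For small $c>0$ the series $S^{-1}=c\sum_j(1-cS)^j$ converges together with its commutators with $Z_i$, so $S^{-1}\in\cA$. Let $\Theta$ be the operator of $\Theta_S$. Evaluating the polarized form $\Theta_S$ on the pair $(f,S^{-1}v)$ gives \eqref{subeq}.
\end{proof}

\begin{step}(Conclusion)
\end{step}

Write $h_j=\ip{S_j\cdot}{\cdot}$ for $j=1,2$. By Lemma \ref{finite} we have $X:=S_1^{-1}S_2\in\cA$. The operators
\[
A_i=S_2^{-1}[Z_i^*,S_2]-S_1^{-1}[Z_i^*,S_1]=-S_2^{-1}[Z_i,X]^*S_1
\]
are Hilbert--Schmidt, and $\sum[A_i,Z_i]=S_2^{-1}\Theta$ with $\Theta\geq0$ of trace class. Lemma \ref{l5} (ii) gives
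\[
0\leq\tr(S_1^{-1}\Theta)=\sum_i\tr([Z_i,X]A_i)=-\sum_i\big\|S_1^{1/2}[Z_i,X]S_2^{-1/2}\big\|_2^2.
\]
Hence $X$ commutes with all $Z_i$. For $f$ and $g$ in the ideal $M$ we then have $gX(f\,\dd\ell)=X(fg\,\dd\ell)=fX(g\,\dd\ell)$. So $X$ is multiplication by a meromorphic function $\xi$ on $\Sigma$. For $x$ outside a discrete set, evaluation at $x$ is an eigenvector of the transpose of $X$ with eigenvalue $\xi(x)$. Thus $|\xi|\leq\|X\|$, and $\xi$ extends holomorphically to the compactification of $\Sigma$. Since $\Sigma$ is connected, $\xi$ is constant, and $h_2$ is a multiple of $h_1$. \qed

\section{Some lemmas for Bergman spaces on the curve}\label{sec4}

We keep the notation of Step \ref{s1} of Section \ref{sec2}. In a local coordinate $\zeta$ put
\[
\lambda=\sum_i|z_i'|^2,\qquad\dd A=\lambda\,\dd^2\zeta,\qquad\Delta g=g_{\zeta\bar\zeta}/\lambda,\qquad|\bar\partial g|^2=|g_{\bar\zeta}|^2/\lambda.
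\]
Then $\Delta|z|^2=1$. If $g$ is the restriction of a smooth function on $\C^n$, then $|\bar\partial g|\leq|\nabla g|$ and $|\Delta g|\leq C|\nabla^2g|$. In particular the function \eqref{psi} satisfies $|\nabla\psi|\leq1$, and also $|\Delta\psi|\leq\frac12$ because $0\leq\Delta\log(\beta+|z|^2)\leq1/\beta$.

The area of $\Gamma$ in any ball of radius $L$ is at most $CL^2$, as one sees by projecting to the coordinate axes. At an end, the functions $|t|^{2e+2}\lambda$ and $|t|^{2e}(\beta+|z|^2)$ are smooth and positive at $t=0$, and $1/\lambda\asymp\rho^{-1-1/e}\leq\omega^2$. Hence
\begin{equation}\label{decay}
\Delta\log\lambda=O(\omega^2),\qquad\Delta\log(\beta+|z|^2)=O(\omega^2)\qquad\text{at the ends}.
\end{equation}
We fix a smooth function $0\leq\eta\leq1$ on $\C^n$, equal to $1$ for $|z|\leq1$ and to $0$ for $|z|\geq2$, and set $\eta_L(z)=\eta(z/L)$.

We use H\"ormander's estimate \cite{Ho} in the following form, which is contained in \cite{De}. Let $\varphi$ be smooth and subharmonic on $\Sigma$, let $f$ be a holomorphic $1$-form, and let $g$ be a smooth function. Then there is a holomorphic $1$-form $f'$ such that
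\begin{equation}\label{hor}
\int|gf-f'|^2e^{-\varphi}\leq\int\frac{|\bar\partial g|^2}{\Delta\varphi}\,|f|^2e^{-\varphi},
\end{equation}
provided the right hand side is finite.

Let $\cB\subset L^2$ be the subspace of holomorphic forms, and let $B$ be the orthogonal projection onto it. The Bergman measure is $\mathfrak b=\sum_j|f_j|^2e^{-\phi}$, where $(f_j)$ is an orthonormal basis of $\cB$. We call a closed subspace $N\subset\cB$ \emph{invariant} if its projection $P_N$ preserves $L^2_1$ and $z_i(N\cap L^2_1)\subset N$ for all $i$. For such $N$ we define the form
\[
R_N(f)=\sum_i\|P_N^\perp\bar z_if\|^2-\|f\|^2,\qquad f\in N\cap L^2_1,
\]
so that $R_H=R$.

\begin{lemma}\label{l1}
Let $\phi=|z|^2+\psi$, where $\psi$ is any smooth function on $\Sigma$ with $|\Delta\psi|\leq\frac12$. The following hold, with constants, compact sets and the measure $\mathfrak m$ independent of $\psi$.
\begin{itemize}
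\item[(i)] $\mathfrak b\leq\mathfrak m$, where $\mathfrak m$ is a smooth measure equal to $C\,\dd A$ outside a compact set.
\item[(ii)] $B$ is bounded on every $L^2_s$.
\item[(iii)] For $f\in\cB\cap L^2_1$,
\[
-\int(\Delta\psi+C\omega^2)|f|^2e^{-\phi}\leq R_\cB(f)\leq-\int\frac{\Delta\psi}{1+\Delta\psi}\,|f|^2e^{-\phi}.
\]
\item[(iv)] If $\psi$ has the form \eqref{psi}, then $\mathfrak b\geq c\,\dd A$ outside a compact set, and $\Omega$ is dense in $\cB\cap L^2_s$ for $s\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Outside a compact set, every point is the centre of a unit disc in the coordinate $\ell$, and $\lambda\asymp1$ in this coordinate. The rest of $\Sigma$ is covered by finitely many coordinate discs. On each disc $\phi_{\zeta\bar\zeta}$ is uniformly bounded, so $\phi$ differs from the real part of a holomorphic function by a uniformly bounded amount. The mean value inequality gives $|f|^2e^{-\phi}\leq\|f\|^2\,\mathfrak m$ for $f\in\cB$, which is equivalent to (i).

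(ii) We use a twisting argument in the spirit of \cite{BC}. Let $s>0$ and $w^2=\big((L_0+|z|^2)/(L+|z|^2)\big)^s$. Choose $L_0$ so large that $|\bar\partial\log w|\leq\frac18$ and $|\Delta\log w|\leq\frac18$ for all $L\geq L_0$. Let $v\in L^2$ and $f=Bv$. By \eqref{hor} with $\varphi=\phi+2\log w$ and $g=w^2$, we can write $w^2f=f'+f''$ with $f'\in\cB$ and $\|f''/w\|\leq\frac12\|wf\|$. Then
\[
\|wf\|^2=\ip{f'}{v}+\ip{f''}{f}\leq\tfrac32\|wf\|\,\|wv\|+\tfrac12\|wf\|^2,
\]
so $\|wf\|\leq3\|wv\|$. We multiply by $L^{s/2}$ and let $L\to\infty$. Negative $s$ follow by duality.

(iii) The upper bound is \eqref{hor} with $g=\bar z_i$, since $\sum|\bar\partial\bar z_i|^2=1$. For the lower bound, let $g$ be a smooth function with compact support and put $Dg=(g\phi_\zeta-g_\zeta)\,\dd\zeta$. Integration by parts shows that $Dg\perp\cB$, and that for $f=\hat f\,\dd\zeta$
\[
\ip{\bar z_if}{Dg}=\int\overline{z_i'}\,\hat f\,\bar g\,e^{-\phi}\dd^2\zeta,\qquad\|Dg\|^2=\int\big(|g_{\bar\zeta}|^2+\phi_{\zeta\bar\zeta}|g|^2\big)e^{-\phi}\dd^2\zeta.
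\]
We take $g_i=\chi\hat f\,\overline{z_i'}/\lambda$, where $\chi$ is real, smooth, compactly supported and zero near the zeros of $\dd z$. These are globally defined functions. The vector $\partial_{\bar\zeta}(\overline{z'}/\lambda)$ is orthogonal to $\overline{z'}$, and its squared length is $\Delta\log\lambda$. Therefore
\begin{align*}
\sum_i\|B^\perp\bar z_if\|^2&\geq\sum_i\big(2\re\ip{\bar z_if}{Dg_i}-\|Dg_i\|^2\big)\\
&=\int\Big(2\chi-\chi^2(1+\Delta\psi)-|\bar\partial\chi|^2-\chi^2\Delta\log\lambda\Big)|f|^2e^{-\phi}.
\end{align*}
Now let $\chi=\chi_0\eta_L$, where $\chi_0$ is fixed and equal to $1$ outside a compact set. Letting $L\to\infty$ and using \eqref{decay}, we get the lower bound.

(iv) Given $x\in\Sigma_\alpha$, put $p=z(x)$, and let $f=e^{z\cdot\bar p}\,\dd\ell$ on $\Sigma_\alpha$ and $f=0$ elsewhere. Then $|f|^2e^{-\phi}=e^{|p|^2-|z-p|^2-\psi}|\dd\ell|^2$ on $\Sigma_\alpha$. The area bound and $|\nabla\psi|\leq1$ give $\|f\|^2\leq Ce^{|p|^2-\psi(x)}$. Hence $\mathfrak b\geq c|\dd\ell|^2$ at $x$.

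For the density we argue as in \cite{Taylor}. The norm of $L^2_s$ is equivalent to that of $L^2$ for other values of $\gamma_\alpha$ and $\beta_\alpha$, so we may take $s=0$. On $\Sigma_\alpha$, $\phi$ is a convex increasing function of the subharmonic function $y=\log(\beta_\alpha+|z|^2)$. Let $\varphi_L\leq\phi$ be a smooth convex increasing function of $y$ which equals $\phi$ for $|z|\leq2L$ and is affine for large $y$. Given $f\in\cB$, \eqref{hor} provides a holomorphic $f_L$ with
\[
\int|\eta_Lf-f_L|^2e^{-\varphi_L}\leq CL^{-2}\|f\|^2.
\]
Since $\varphi_L$ grows logarithmically, $f_L\in\Omega$. Since $\varphi_L\leq\phi$, we have $f_L\to f$ in $L^2$.
\end{proof}

For $\psi$ of the form \eqref{psi}, Lemma \ref{l1} and \eqref{decay} give $\pm R_\cB\leq CB\omega^2B$, with $C$ depending on the $\beta_\alpha$. So $R_\cB$ is of trace class.

\begin{lemma}\label{l2}
Suppose that $\Sigma$ is connected. For every $\tau\in\R$ there are $\gamma$ and $\beta$ as in \eqref{psi} such that $\tr R_\cB=\tau$.
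\end{lemma}

\begin{proof}
Let $\gamma_0\geq2$ be large, $\beta=\gamma_0^2$ and $y=\log(\beta+|z|^2)$. We have $0\leq\Delta y\leq1/\beta$, and Stokes' formula gives $\int\Delta y\,\dd A=\pi\sum e\geq\pi$, where the sum is over the ends. By Lemma \ref{l1} (iv), $\int\Delta y\,\dd\mathfrak b\geq c$ with $c>0$ independent of large $\gamma_0$ and of $|\gamma|\leq\gamma_0$. Lemma \ref{l1} (i), (iii) then show that $\tr R_\cB\leq-\frac23c\gamma_0$ for $\gamma=\gamma_0$, and $\tr R_\cB\geq c\gamma_0-C$ for $\gamma=-\gamma_0$. It remains to prove that $\tr R_\cB$ is continuous in $\gamma\in[-\gamma_0,\gamma_0]$.

We identify all the spaces $L^2$ with the unweighted one through $f\mapsto e^{-\phi/2}f$, and write $B_\gamma$, $R_\gamma$, $\mathfrak b_\gamma$. Estimate \eqref{hor} for the weight with exponent $\gamma'$ and $g=e^{(\gamma'-\gamma)y/2}$ gives $\|B_{\gamma'}^\perp B_\gamma\|\leq C|\gamma-\gamma'|$. Hence $B_\gamma$ is norm continuous. For $v\in L^2_2$ the vector $B_\gamma v$ is bounded in $L^2_2$, so it is continuous in $L^2_1$. It follows that the nonnegative forms $CB_\gamma\omega^2B_\gamma\pm R_\gamma$, evaluated at $v$, are continuous in $\gamma$. By Fatou's lemma their traces are lower semicontinuous.

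On the other hand, evaluation of a holomorphic form at a point is its scalar product with a compactly supported form, which depends continuously on $\gamma$. So the density of $\mathfrak b_\gamma$ is continuous in $\gamma$, and $\tr(B_\gamma\omega^2B_\gamma)=\int\omega^2\,\dd\mathfrak b_\gamma$ is continuous by dominated convergence. Therefore both $\tr R_\gamma$ and $-\tr R_\gamma$ are lower semicontinuous.
\end{proof}

\begin{lemma}\label{l3}
Let $\phi$ be as in Lemma \ref{l1}. Let $N\subset N'$ be invariant subspaces such that $R_{N'}$ is of trace class and $m=\dim N'/N<\infty$. Then
\[
\tr R_N=\tr R_{N'}+m,\qquad\|R_N\|_1\leq m+2\|R_{N'}\|_1.
\]
\end{lemma}

\begin{proof}
The space $U=N'\ominus N$ is contained in $L^2_1$, and $P_N\bar z_iP_U=0$. For $f\in N\cap L^2_1$ we have $R_N(f)=R_{N'}(f)+\sum\|P_U\bar z_if\|^2$. The last form is nonnegative, and its trace is
\begin{align*}
\sum_i\|P_Nz_iP_U\|_2^2&=\sum_i\big(\|z_iP_U\|_2^2-\|P_Uz_iP_U\|_2^2\big)\\
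&=\sum_i\big(\|\bar z_iP_U\|_2^2-\|P_{N'}\bar z_iP_U\|_2^2\big)=m+\tr(R_{N'}P_U).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{l4}
For every $\psi$ of the form \eqref{psi}, property {\rm(P1)} holds, $V$ is of trace class, and $\pm R\leq CV$. If $g$ is smooth on $\C^n$ with bounded gradient, then
\begin{equation}\label{hankel}
\|P^\perp gf\|^2\leq\int|\bar\partial g|^2|f|^2e^{-\phi}+C\ip{Vf}{f},\qquad f\in H^1,
\end{equation}
where $C$ depends on $g$ only through a bound for $|g(0)|+\sup|\nabla g|$. Moreover, $\psi$ can be chosen so that $\tr R=0$ and
\begin{equation}\label{stable}
\tr R_{\cB_I}+k(I)>0\quad\text{whenever $I$ and $I^c$ are nonempty.}
\end{equation}
Here $\cB_I$ is the space of forms in $\cB$ supported on $\Sigma_I$, and $k(I)=\dim\Omega_I/(M\cap\Omega_I)$.
\end{lemma}

\begin{proof}
The finite dimensional module $\Omega/M$ is annihilated by a nonzero polynomial in $\ell$. Hence $M$ is defined in $\Omega$ by $k$ independent linear conditions on finitely many Taylor coefficients at finitely many points. They can be written as $\ip{f}{v_j}=0$ with compactly supported $v_j$. Let $Q$ be the orthogonal projection onto the span of the $Bv_j$. By Lemma \ref{l1} (ii) its range lies in every $L^2_s$.

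A dense subspace meets a closed subspace of finite codimension in a dense subspace of the latter. So Lemma \ref{l1} (iv) shows that $P=B-Q$ and that $M$ is dense in each $H^s$. The inclusion $H^1\subset H$ is compact by Montel's theorem, and $\tr V\leq\int\omega^2\,\dd\mathfrak m<\infty$. Finally,
\[
\|P^\perp gf\|^2=\|B^\perp gf\|^2+\|Qgf\|^2,\qquad\|Qgf\|\leq C\|\omega f\|.
\]
Together with \eqref{decay}, \eqref{hor} and Lemma \ref{l1} (iii), this gives \eqref{hankel}, the boundedness of $P^\perp\bar z_iP$, and $\pm R\leq CV$.

To choose $\psi$, fix any inner product on $\Omega/M$, and nonnegative operators $G_\alpha$ on it whose ranges are the images of $\Omega_{\{\alpha\}}$. Then $G=\sum G_\alpha$ is invertible. Put $x_\alpha=\tr(G^{-1}G_\alpha)$, so that $\sum x_\alpha=k$. The operator $G^{-1/2}(\sum_{\alpha\in I}G_\alpha)G^{-1/2}$ lies between $0$ and the identity and has rank $k(I)$. Hence $\sum_{\alpha\in I}x_\alpha\leq k(I)$. In case of equality this operator is a projection, and so $k(I)+k(I^c)=k$. For nonempty $I$ and $I^c$ this is excluded by \eqref{indec}.

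By Lemma \ref{l2} we can choose $\psi$ on each $\Sigma_\alpha$ so that $\tr R_{\cB_{\{\alpha\}}}=-x_\alpha$. Then \eqref{stable} holds, and Lemma \ref{l3} gives $\tr R=k-\sum x_\alpha=0$.
\end{proof}

\begin{lemma}\label{l5}
Let $\psi$ have the form \eqref{psi}, and let $\Xi_L=P\eta_LP$.
\begin{itemize}
\item[(i)] $P\eta_L^{1/2}$ is Hilbert--Schmidt from $L^2$ to every $H^s$. Moreover $\Xi_L\in\cA$, and $\cD(\Xi_L)$ is bounded for $L\geq1$.
\item[(ii)] Let $A_1,\dots,A_n$ be Hilbert--Schmidt operators on $H$ such that $\sum[A_i,Z_i]\colon H^1\to H^{-1}$ is the restriction of a trace class operator $Y$ on $H$. Then
\[
\tr(XY)=\sum_i\tr([Z_i,X]A_i)\qquad\text{for all }X\in\cA.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The elements of $H^{-s}$ are holomorphic, with locally uniformly bounded point evaluations. So multiplication by $\eta_L^{1/2}$ is Hilbert--Schmidt from $H^{-s}$ to $L^2$, and the first statement follows by duality. Next, $[Z_i,\Xi_L]=-Pz_iP^\perp\eta_LP$. By (P1), \eqref{hankel} and the area bound,
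\[
\cD(\Xi_L)\leq C\|P^\perp\eta_LP\|_2^2\leq C\int|\nabla\eta_L|^2\,\dd\mathfrak m+C\tr V\leq C.
\]

(ii) For $X=\ip{\cdot}{g}f$ with $f,g\in H^1$ the identity is the definition of $Y$. By (i), for any $X\in\cA$ the operator $\Xi_LX\Xi_L$ is a sum of such operators with $\sum\|f_j\|_{H^1}\|g_j\|_{H^1}<\infty$, so the identity holds for it. As $L\to\infty$, $\Xi_LX\Xi_L$ converges strongly to $X$. Its commutator with $Z_i$ stays bounded in the Hilbert--Schmidt norm, and hence converges weakly to $[Z_i,X]$.
\end{proof}

\begin{lemma}\label{l6}
Property {\rm(P3)} holds for every $\psi$ of the form \eqref{psi}.
\end{lemma}

\begin{proof}
We first prove the Hardy inequality
\begin{equation}\label{hardy}
\|\rho^{\sigma/4}\omega T\|_2^2\leq C\big(\cD(T)+\|\omega T\|_2^2\big).
\end{equation}
Let $w=\rho^{-\sigma/2}$ and $\xi_i=\partial w/\partial z_i$. Then $|\xi_i|+|\nabla\xi_i|\leq C\omega$, and
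\[
\Delta w=\frac\sigma2\,\rho^{\sigma/2}\omega^2\Big(\big(1+\tfrac\sigma2\big)\frac{|\bar\partial\rho|^2}{\rho}-1\Big).
\]
Since $|\bar\partial\rho|^2/\rho\to1$ at the ends, we have $\Delta w\geq c\rho^{\sigma/2}\omega^2-C\omega^2$.

The operators $A_i=P\xi_iP$ are Hilbert--Schmidt, and $Y=\sum[A_i,Z_i]$ satisfies
\[
\ip{Yf}{f}=\sum_i\ip{P^\perp\xi_if}{P^\perp\bar z_if}.
\]
For $\theta\in\C$ with $|\theta|=1$ we have $\sum|\bar\partial(\bar z_i-\theta\xi_i)|^2=1-2\Delta w\re\theta+O(\omega^2)$. So \eqref{R} and \eqref{hankel} give
\begin{align*}
\ip{(1+R)f}{f}-2\re\big(\theta\ip{Yf}{f}\big)&\leq\sum_i\|P^\perp(\bar z_i-\theta\xi_i)f\|^2\\
&\leq\|f\|^2-2\re\big(\theta\ip{(\Delta w)f}{f}\big)+C\ip{Vf}{f}.
\end{align*}
As $\theta$ is arbitrary and $R\geq-CV$, it follows that
\[
\big|\ip{Yf}{f}-\ip{(\Delta w)f}{f}\big|\leq C\ip{Vf}{f}.
\]
In particular $Y$ is of trace class, because $\Delta w$ is integrable with respect to $\mathfrak m$. Lemma \ref{l5} (ii) with $X=T^2$ now yields
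\[
c\|\rho^{\sigma/4}\omega T\|_2^2-C\|\omega T\|_2^2\leq\re\tr(T^2Y)\leq\sum_i\big|\tr([Z_i,T^2]A_i)\big|\leq C\cD(T)^{1/2}\|\omega T\|_2,
\]
which proves \eqref{hardy}.

It remains to move the weight to the other side of $T$. Let $\kappa(x,y)$ be the kernel of the Hilbert--Schmidt operator $\omega T$ on $L^2$. Then $(z_i(x)-z_i(y))\kappa(x,y)$ is the kernel of
\[
\omega[z_i,T]=\omega[Z_i,T]P-\omega TPz_iP^\perp,
\]
whose Hilbert--Schmidt norm is at most $\cD(T)^{1/2}+C\|\omega T\|_2$. We multiply the inequality
\[
\rho(y)^{\sigma/2}\leq C\rho(x)^{\sigma/2}+C|z(x)-z(y)|^2
\]
by $|\kappa(x,y)|^2$ and integrate. Together with \eqref{hardy} this gives (P3).
\end{proof}

\begin{lemma}\label{l7}
If $\tr R=0$ and \eqref{stable} holds, then {\rm(P4)} holds.
\end{lemma}

\begin{proof}
Let $\Pi$ be as in (P4). The subspace $N=(1-\Pi)H$ is invariant, and $R_N(f)=\ip{Rf}{f}+\sum\|\Pi Z_i^*f\|^2$. Hence
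\[
\tr R_N=\sum_i\|(1-\Pi)Z_i\Pi\|_2^2-\tr(R\Pi),
\]
and we must show that this is positive. Let $I\neq\emptyset$ be the set of those $\alpha$ for which some element of $N$ is not identically zero on $\Sigma_\alpha$. Put $U=\cB_I\ominus N$.

\medskip
\noindent\underline{Claim}: $U$ is finite dimensional.

\medskip
Consider $Y=P_U\ell$ on the dense domain $U\cap L^2_1$. For $v$ in this domain, $\ell v-Yv=P_N\ell(\Pi+Q)v$, and the operator $P_N\ell(\Pi+Q)$ is compact. Since $1+|\ell|^2\asymp\rho$, it follows that $Y$ is closed and that its domain is compactly embedded in $U$.

By Lemma \ref{l1} (i) there is $\delta>0$ such that $\mathfrak b(\{|\ell-a|<\delta\})\leq\frac12$ for all $a\in\C$ of large modulus. For such $a$,
\begin{equation}\label{below}
\|(\ell-a)v\|^2\geq\tfrac12\delta^2\|v\|^2,\qquad v\in\cB\cap L^2_1.
\end{equation}
We deduce that there are $a_0,c>0$ with
\begin{equation}\label{belowY}
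\|(Y-a)v\|\geq c\|v\|\qquad\text{for }|a|\geq a_0,\ v\in U\cap L^2_1.
\end{equation}
Otherwise there would be unit vectors $v_j$ and numbers $a_j\to\infty$ with $(Y-a_j)v_j\to0$. Then $(\ell-a_j)v_j$ is bounded, so $v_j\rightharpoonup0$. By compactness $(\ell-a_j)v_j\to0$, contrary to \eqref{below}.

Next choose $a$ with $|a|>a_0$ such that the zeros $x_1,\dots,x_d$ of $\ell-a$ on $\Sigma_I$ are simple, have distinct images under $z$, and are not common zeros of $N$. Only countably many $a$ are excluded. The vectors of values at $x_1,\dots,x_d$ of the elements of $N$ form a subspace of $\C^d$, and by density $N\cap L^2_1$ gives the same subspace. It is therefore invariant under the diagonal matrices $\operatorname{diag}(z_i(x_j))$, which together with the identity generate all diagonal matrices. As it lies in no coordinate hyperplane, it equals $\C^d$. So, given $v\in U$, there is $f\in N$ with the same values as $v$ at the $x_j$. Then $g=(v-f)/(\ell-a)$ belongs to $\cB_I\cap L^2_1$, and $(Y-a)P_Ug=v$. Thus $Y-a$ is onto.

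By \eqref{belowY} and connectedness, $(Y-a)^{-1}$ exists for all $|a|>a_0$, and it is compact and uniformly bounded there. It is therefore holomorphic at $a=\infty$. For $v$ in the domain of $Y$ we have $a(Y-a)^{-1}v=-v+(Y-a)^{-1}Yv$. This shows first that the value of the resolvent at $\infty$ is zero, and then that the coefficient of $1/a$ in its expansion is minus the identity of $U$. That coefficient is compact, and the Claim follows.

\medskip
Lemma \ref{l3} now gives $\tr R_N=\tr R_{\cB_I}+\dim U$. The space $N$ is contained in $H\cap\cB_I$, which has codimension $k(I)$ in $\cB_I$. So $\dim U\geq k(I)$, and if $I^c\neq\emptyset$, then $\tr R_N>0$ by \eqref{stable}. If $I^c=\emptyset$, then $\tr R_{\cB_I}=-k$, while $\dim U>k$ because $N\neq H$. Again $\tr R_N>0$.
\end{proof}

\end{document}
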